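# The sign of classical orbital magnetism under Kubo–Anderson forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deshpande and Kumar found numerically that a confined charge driven by random rectangular pulses carries a paramagnetic orbital moment, and conjectured that the effect is general. We prove the effect for their equations and show where it ends. For every pulse width, in soft and hard traps, the moment approaches an explicit positive value when the trap is wide or the field is strong. Without inertia it is positive for all parameters. For pulses fixed in the laboratory frame, we prove paramagnetism for any number of interacting particles whenever (curvature bound) × (pulse width) is less than a quarter of the cyclotron frequency. The constant 1/4 cannot be raised above $2\pi$. Finally, we obtain the strong-field steady state of a general radial trap whose drift period is comparable to the pulse width. It yields diamagnetic traps for every law of the pulse widths, including the Poissonian Kubo–Anderson process.

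## 1. Introduction

Classical charges in thermal equilibrium have no mean orbital magnetic moment (Bohr 1911; van Leeuwen 1921). An apparent exception for motion on a sphere (Kumar & Kumar 2009) was ruled out by Pradhan & Seifert (2010) and traced to the numerical time step by Deshpande, Kumar & Kumar (2012). Kumar (2012) then showed, in a harmonic trap, that breaking the fluctuation–dissipation relation produces a moment of either sign.

Deshpande & Kumar (2017), hereafter DK, kept the friction instantaneous and drove the particle with Gaussian pulses of finite width. Their simulations gave paramagnetism in a harmonic trap and within a steep wall. They conjectured that this sign holds much more widely.

Later work has solved special cases. Muhsin, Sahoo & Saha (2021) and Matevosyan & Allahverdyan (2021) computed the moment in harmonic traps with exponential memory kernels. The latter authors also showed that the diamagnetism caused by frictional memory and added white noise survives anharmonicity. Németh & Adhikari (2025) found paramagnetism for a motile charge on a sphere. Wittmann et al. (2024) treated general potentials by an approximate Fokker–Planck equation. For chiral active particles, Caprini et al. (2025) and Metzger et al. (2026) related the edge flux at a macroscopic wall to bulk quantities. The laboratory-frame, wide-trap case of our Theorem 1 is a magnetic counterpart of those relations.

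To our knowledge, the sign has not been proved for the DK equations, nor for pulse-driven anharmonic or interacting systems. Theorem 1 and Proposition 1 prove paramagnetism for the DK forcing. Theorem 2 gives an explicit many-particle criterion for laboratory-frame forcing. Proposition 2 and Theorem 3 show that, for this second forcing, the conjecture fails if it is read as covering all traps.

## 2. Stochastic dissipative dynamics in a magnetic field

### 2.1 Model and balance equations

We use the dimensionless units of DK. Write $z=Re^{i\theta}$ for the position, $v=\dot z$, and $b=\omega_c>0$ for the cyclotron frequency. The equation of motion is

$$\dot v=-av+\eta-F,\qquad a=1-ib,\qquad F=V'(R)e^{i\theta}.\tag{1}$$

The potential is *confining*: it is $C^2$ in the plane, and for some $\ell\ge2$ the ratio $RV'/R^\ell$ lies between positive constants for large $R$. Both DK potentials qualify.

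The noise consists of consecutive pulses. Their widths $W$ are independent and identically distributed, with mean $\Delta$ and all moments finite. Their heights $f=f_1+if_2$ have independent standard normal components and are independent of each other and of the widths. We consider two forcings.

- **Polar forcing:** $\eta=fe^{i\theta}$. With $W\equiv\Delta$, this is exactly Eqs. (2a,b) of DK.
- **Laboratory forcing:** $\eta=f$. Exponential widths give the Poissonian Kubo–Anderson process.

The correlation function and spectrum of each component of $f$ are

$$\chi(t)=\frac{E(W-t)_+}{\Delta},\qquad T(\omega)=\int_0^\infty\chi(t)\cos\omega t\,dt .$$

For any function $\phi$,

$$\frac1\Delta E\int_0^W dt\int_0^t\phi(u)\,du=\int_0^\infty\chi\phi\,dt.\tag{2}$$

The initial state is independent of the noise and has a density and all moments. The path then almost surely avoids the origin, where polar forcing is undefined. Indeed, the flow has constant divergence, and the phase-space flux through $R=\epsilon$ at bounded speed is $O(\epsilon)$.

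For small $\delta$, the function $H=|v|^2/2+V+\delta\operatorname{Re}(\bar zv)+\text{const}$ satisfies $\dot H\le-cH+C(1+|f|^2)$. All moments therefore stay bounded in time.

Let $\langle\cdot\rangle$ denote any limit point, as $n\to\infty$, of the time and ensemble average over the first $n$ pulses. Put $\|A\|=\langle|A|^2\rangle^{1/2}$. Our results hold for every limit point, so ergodicity is not assumed. The moment is $\mu=-\langle R^2\dot\theta\rangle$, and $\mu>0$ is paramagnetic.

The average is computed by choosing one of the $n$ pulses uniformly and taking $\Delta^{-1}E\int_0^W dt$. Time is then measured from the start of that pulse, and $(f,W)$ is independent of the starting state $(z_0,v_0)$. In every parameter limit below, $n\to\infty$ is taken first.

Averages of time derivatives vanish. Applied to $\operatorname{Im}(\bar zv)$ and $|v|^2$, this gives

$$\mu=\operatorname{Im}\langle z\bar\eta\rangle,\qquad \|v\|^2=\operatorname{Re}\langle v\bar\eta\rangle\le2.\tag{3}$$

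We also use the quantity

$$Q=\tfrac12\left(|az+v|^2-|v|^2\right),\qquad \dot Q=\operatorname{Re}(az\bar\eta)+|v|^2-RV'.\tag{4}$$

For polar forcing, $\operatorname{Re}(az\bar\eta)=R\zeta$, where $\zeta=f_1-bf_2$.

The free response is $G(t)=(1-e^{-at})/a$, with integral $I(t)=\int_0^tG$. Clearly $|G|\le2/|a|$. Direct expansion gives

$$\operatorname{Im}G-\frac b2|G|^2=\frac{e^{-t}(b\sinh t-\sin bt)}{1+b^2}>0\qquad(t>0).\tag{5}$$

Hence the reference moment

$$\mu_0=\int_0^\infty\chi(t)\operatorname{Im}G(t)\,dt$$

is positive. Also $b\mu_0\to T(0)$ as $b\to\infty$. For the equal widths of DK,

$$\mu_0=\operatorname{Im}\left[\frac{\Delta}{2a}-\frac1{a^2}+\frac{1-e^{-a\Delta}}{a^3\Delta}\right].\tag{6}$$

### 2.2 Soft and hard confinement

**Theorem 1.** *Fix a confining $V$ and a law for $W$, and use the trap $V_\lambda(R)=V(R/\lambda)$ with $\lambda\ge1$. Let $\nu=1$ for polar forcing and $\nu=2$ for laboratory forcing. Then*

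$$|a|\,(\mu-\nu\mu_0)\to0\quad\text{as }\lambda|a|\to\infty.$$

*In particular, $\mu/(\nu\mu_0)\to1$ both as the trap widens at any fixed field and as the field grows in any fixed trap. In both regimes the moment is paramagnetic.*

**Proof.** Within a pulse let $z^0(t)=z_0+v_0G(t)$ and $R^0=|z^0|$. These are independent of $f$. By (1),

$$z-z^0=\int_0^tG(t-u)(\eta-F)\,du,\qquad |a||z-z^0|\le2\int_0^t(|f|+|F|)\,du.\tag{7}$$

*Uniform bounds.* Let $p=\ell/(\ell-1)$. Since $\lambda\ge1$, we have $|F|^p\le C+CRV_\lambda'$.

In $\langle az\bar\eta\rangle$ we may replace $z$ by $z-z^0$ for laboratory forcing, and $R$ by $R-R^0$ for polar forcing. Equations (3), (4), (7) and Hölder's inequality then give

$$\langle RV_\lambda'\rangle\le C\left(1+\langle|F|^p\rangle^{1/p}\right).$$

Thus $\langle|F|^p\rangle$ and $\langle(R/\lambda)^\ell\rangle$ are bounded uniformly in $\lambda$ and $b$.

The inequality $|v(t)|\ge e^{-t}|v_0|-\int_0^t(|f|+|F|)$, together with (3), shows that $v_0$ is bounded in probability. By (7), so is $|a|\sup_t|z-z_0|$. Hence $z/\lambda$ is bounded in probability and changes by $o(1)$ during the pulse. It follows that $F(t)-F(0)\to0$ in probability, uniformly over the pulse.

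*Laboratory forcing.* Equation (7) now gives, in probability,

$$z-z^0=(f-F(0))\,I(t)+o(1/|a|).$$

By (7) and the $L^p$ bound, the variables $|a||f|\int_0^W|z-z^0|\,dt$ are uniformly integrable. We may therefore substitute this expansion in (3), first on the event $|v_0|+|F(0)|\le B$, and then let $B\to\infty$. That event and $F(0)$ are independent of $f$, and $E|f|^2=2$. Equation (2) gives $\mu=2\mu_0+o(1/|a|)$.

*Polar forcing.* Lemma 1 below shows that $|a|R(0)\to\infty$ in probability. Since $|a||z-z_0|$ stays bounded, $\theta$ changes by $o(1)$ during the pulse. Equation (7) then gives

$$R-R^0=\operatorname{Re}\!\left[\big(f-V_\lambda'(R(0))\big)I(t)\right]+o(1/|a|).\tag{8}$$

Here $\mu=-\langle(R-R^0)f_2\rangle$, and $-E[f_2\operatorname{Re}(fI)]=\operatorname{Im}I$. The same integrability argument gives $\mu=\mu_0+o(1/|a|)$. ∎

It remains to show that the singularity of polar forcing cannot hold the particle at the origin. We use a drift argument of the type introduced by Lamperti (1960).

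**Lemma 1.** *For polar forcing and any $B$, the long-run fraction of pulses that start in $\mathcal K=\{|a|R+|v|\le B\}$ tends to zero as $\lambda|a|\to\infty$.*

**Proof.** Cut the pulses into blocks of $n$, and restart at the first visit to $\mathcal K$ in each block. It suffices to bound $N_n/n$, where $N_n$ is the expected number of visits during $n$ pulses started in $\mathcal K$.

Fix $n$ and a small $\epsilon\le1/2$, and clip the radial force to $[-\epsilon,\epsilon]$. By (7), the clipped path stays in a region $|a|R\le B'$ with probability as close to one as we wish. Because $V'(0)=0$, the true force in that region is below $\epsilon$ once $\lambda|a|$ is large. We may thus work with the clipped dynamics. All constants below are independent of $b$.

*(i) Positive drift.* There are $M\ge1$ and $c>0$ such that, for small $\epsilon$,

$$E\left[\int_0^W(R\zeta+|v|^2)\,dt\;\Big|\;z_0,v_0\right]\ge c\quad\text{whenever }Q_0>M.\tag{9}$$

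To see this, consider any sequence with $Q_0\to\infty$ and $\epsilon\to0$. By (7), $E\int R\zeta=E\int(R-R^0)\zeta\ge-C$. If $|v_0|\to\infty$, the $|v|^2$ term diverges. If $v_0$ is bounded, then $|a|R(0)\to\infty$, so (8) applies. Dominated convergence gives

$$E\int_0^WR\zeta\,dt=E\int_0^W\operatorname{Re}(aI)\,dt+o(1).$$

Since $\operatorname{Re}(aI)=\int_0^t(1-e^{-u}\cos bu)\,du\ge t-1+e^{-t}$, this proves (9).

*(ii) Time spent above $M$.* Let $Q_i,v_i$ be the values at the start of pulse $i$, and put $D=Q_1-Q_0$. We have $|a|R(0)\le\sqrt{2Q_0}+2|v_0|$ when $Q_0\geq0$. Hence (4) and (7) give

$$E[D^2\mid z_0,v_0]\le CQ_0(1+|v_0|^4)\qquad(Q_0>M).$$

Also $|v_{i+1}|\le e^{-W}|v_i|+|f|+1$, so $E|v_i|^4\le C$ for all $i$.

Define a bounded continuous function $h$ by $h=0$ for $Q\le M$ and $h'=(1-\delta\ln(Q/M))_+$ for $Q>M$. Then

$$h(Q_1)-h(Q_0)\ge h'(Q_0)D-\delta D^2/Q_0\qquad(Q_0>M).$$

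For $D\ge0$ this follows from $h''\ge-\delta/Q$. For $D<0$, put $Q_*=\max(Q_1,M)$. The Taylor remainder is then at most $\delta\int_{Q_*}^{Q_0}(1-Q_*/u)\,du\le\delta D^2/Q_0$.

When $Q_0\le M$, the value of $h$ cannot decrease. Summing over pulses and using (9),

$$c\sum_{i<n}E[h'(Q_i);\,Q_i>M]\le\sup h+C\delta n+C_n\epsilon.\tag{10}$$

The last term accounts for the clipped force in (4).

*(iii) Escape from $\mathcal K$.* Call a pulse *outward* if $\zeta\ge|a|$, $|f|\le2$, and $W$ lies in a fixed compact subinterval of $(0,\infty)$ of positive probability. By isotropy, the probability of an outward pulse does not depend on $b$.

During such a pulse, $\dot Q\ge y:=|a|R/2+|v|^2>0$. Moreover,

$$|Q|\le\tfrac12|a|^2R^2+|a|R|v|\le2y^2+2y^{3/2}.$$

Thus $Q$ increases strictly and $\dot Q\ge\min\{1,(|Q|/4)^{2/3}\}$. The reciprocal of this bound is locally integrable in $Q$. Consequently a fixed number $j$ of outward pulses carries every state in $\mathcal K$ into $M<Q\le M'$, for a fixed $M'$. This happens with a fixed probability $c_1>0$.

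For small $\delta$ we have $h'\ge1/2$ on $(M,M']$, so (10) gives

$$\tfrac12cc_1(N_n-j)\le\sup h+C\delta n+C_n\epsilon.$$

Divide by $n$, and let $\epsilon\to0$, $n\to\infty$ and $\delta\to0$, in that order. ∎

If inertia is neglected, no limit in the trap or the field is needed.

**Proposition 1.** *Delete $\dot v$ from (1). With polar forcing, $\mu>0$ for every confining $V$, every $b>0$ and every law of $W$.*

**Proof.** The equations become

$$\dot R=\frac{\zeta-V'(R)}{1+b^2},\qquad R\dot\theta=f_2+b\dot R,$$

with $R$ held at zero while the drift there is negative. Thus $R$ depends on the noise only through $\zeta$. Since $E[f_2\mid\zeta]=-b\zeta/(1+b^2)$,

$$\mu=-\langle Rf_2\rangle=\frac{b}{1+b^2}\langle R\zeta\rangle.$$

For given $R(0)$ and $t>0$, the scalar equation makes $R(t)$ a nondecreasing, nonconstant function of $\zeta$. Its covariance with $\zeta$ is therefore strictly positive, and it is continuous in $R(0)$ and $t$. Confinement keeps $R(0)$ bounded in probability, so the average is strictly positive. ∎

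### 2.3 Interacting particles

Now let $N$ particles obey (1) with laboratory forcing, common switching times and independent heights. The forces derive from a $C^2$ potential $U(z_1,\dots,z_N)$ that is invariant under simultaneous rotation and satisfies $z\cdot\nabla U\ge c|z|^2-C$. This allows a radial trap together with central pair forces. Let $\mu$ be the moment per particle.

**Theorem 2.** *Suppose that the Hessian of $U$ has operator norm at most $K$, and that $W\le W_*$. If $\kappa=KW_*/b<1/2$, then*

$$\left|\frac{\mu}{2\mu_0}-1\right|\le\frac{2\kappa}{1-2\kappa}.\tag{11}$$

*In particular, the system is paramagnetic whenever $\kappa<1/4$, for every $N$.*

**Proof.** The total torque of $U$ vanishes, so $\mu=N^{-1}\sum_j\operatorname{Im}\langle z_j\bar f_j\rangle$.

Let $J(t)$ be the real $2N\times2N$ Jacobian of the positions with respect to the heights of the current pulse. Treating complex numbers as matrices, (7) gives

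$$J(t)=I(t)-\int_0^tG(t-u)\,\nabla^2U(z(u))\,J(u)\,du.$$

Put $m(t)=\int_0^t|G|$, so that $Km\le2\kappa$. In operator norm,

$$\sup_{u\le t}\|J(u)\|\le\frac{m}{1-2\kappa},\qquad\|J-I\|\le\frac{Km^2}{1-2\kappa}.$$

By the Cauchy–Schwarz inequality and (5),

$$m^2\le t\int_0^t|G|^2\le\frac{2t}{b}\operatorname{Im}I.$$

Hence $\|J-I\|\le2\kappa\operatorname{Im}I/(1-2\kappa)$.

Gaussian integration by parts writes $E\operatorname{Im}(z_j\bar f_j)$ as the expected difference of two off-diagonal entries of $J$. The corresponding difference for $I$ is $2\operatorname{Im}I$. Therefore

$$\left|E\operatorname{Im}(z_j\bar f_j)-2\operatorname{Im}I\right|\le\frac{2\kappa}{1-2\kappa}\,2\operatorname{Im}I.$$

Averaging over the pulse with (2) proves (11). ∎

### 2.4 Diamagnetic traps

The forcing in this subsection is of laboratory type. We first show that the condition on $\kappa$ has the right form.

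**Proposition 2.** *For every $\kappa_*>2\pi$ there is a harmonic trap, driven by equal-width pulses, with $\kappa<\kappa_*$ and $\mu<0$.*

**Proof.** For $V=kR^2/2$, equations (2) and (3) give $\mu=2\int\chi\operatorname{Im}G_k$. Here $\ddot G_k+a\dot G_k+kG_k=0$, with $G_k(0)=0$ and $\dot G_k(0)=1$.

Take an integer $j\ge1$ and set

$$\omega_-=\frac{2\pi}\Delta,\qquad\omega_+=\frac{(2j+1)\pi}\Delta,\qquad k=\omega_+\omega_-,\qquad b=\omega_+-\omega_-.$$

As $\Delta\to0$, the damping over one pulse vanishes. Uniformly for $0\le u\le1$,

$$\frac{\operatorname{Im}G_k(\Delta u)}{\Delta}\to\frac{\cos2\pi u-\cos(2j+1)\pi u}{(2j+3)\pi}.$$

Integrating against $2(1-u)$ gives

$$\frac{\mu}{\Delta^2}\to-\frac{4}{\pi^3(2j+1)^2(2j+3)}<0.$$

Finally, $\kappa=2\pi(2j+1)/(2j-1)$, which tends to $2\pi$ as $j\to\infty$. ∎

This example uses a zero of the spectrum of equal-width pulses. The next theorem gives a mechanism that works for every width law. Its proof uses stochastic averaging with a corrected test function (Khasminskii 1966; Kushner 1984). Amplitude-dependent effective temperatures are familiar from weakly damped oscillators with coloured noise (see Mallick & Marcq 2005).

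**Theorem 3.** *Let $\omega(s)$ be smooth on $[0,\infty)$ and equal to a positive constant for large $s$. Assume $T(\omega(s))>0$ for all $s$. Consider the trap*

$$V(R)=\int_0^{bR^2/2}\omega(s)\,ds.$$

*As $b\to\infty$, the steady-state law of $s=bR^2/2$ converges to the density*

$$\rho(s)\propto\exp\left[-\int_0^s\frac{\omega(u)}{T(\omega(u))}\,du\right],$$

*and*

$$b\mu\to2\int_0^\infty s\,\omega(s)\rho(s)\,ds.\tag{12}$$

**Proof.** Put $\epsilon=b^{-1/2}$ and $Z=z/\epsilon$, so that $s=|Z|^2/2$. Introduce the scaled guiding centre $X=(z+v/a)/\epsilon$, and let $x=|X|^2/2$.

We have $|X-Z|\le\epsilon|v|$ and $|b/a-i|\le\epsilon^2$, and the map $Z\mapsto\omega(s)Z$ is Lipschitz. Equation (1) therefore gives

$$\dot X=-i\omega(x)X+\epsilon(i\eta+e),\qquad|e|\le C\left(|v|+\epsilon|Z|+\epsilon^2|\eta|\right).\tag{13}$$

*Step 1: a corrector.* Let $g$ be smooth and either compactly supported or equal to 1. Let $r=W-t$ be the time left in the pulse, and define

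$$\Phi(X,r)=Xg(x)\int_0^re^{-i\omega(x)u}\,du.$$

Its first two derivatives in $X$ are bounded by $C(1+r)^3$. Along (13),

$$\dot\Phi=-gX+\epsilon\,D\Phi[i\eta+e],$$

where $D\Phi$ is the real differential in $X$. The product $\Phi\bar\eta$ vanishes at the end of a pulse and has mean zero at its start. Hence

$$\epsilon^{-1}\langle g(x)X\bar\eta\rangle=\langle D\Phi[i\eta+e]\,\bar\eta\rangle.\tag{14}$$

*Step 2: uniform bounds.* With $g=1$, equations (3), (13) and (14) give $|\langle Z\bar\eta\rangle|\le C\epsilon(1+\epsilon\|Z\|)$. Since $RV'=2s\omega$, the average of (4) yields $\langle2s\omega\rangle\le C(1+\epsilon\|Z\|)$. As $2s\omega\ge c|Z|^2-C$, we obtain $\|Z\|\le C$.

Next let $\tilde\eta=\eta\min(1,t/\epsilon,r/\epsilon)$, which is continuous across switching times. It satisfies $\|\eta-\tilde\eta\|\le C\epsilon^{1/2}$ and $\|\dot{\tilde\eta}\|\le C\epsilon^{-1/2}$. Integrating by parts in (3),

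$$\|v\|^2\le\|v\|\,\|\eta-\tilde\eta\|+\epsilon\|Z\|\,\|\dot{\tilde\eta}\|\le C\epsilon^{1/2}.$$

Thus $\|v\|\to0$ and $\|e\|\to0$.

*Step 3: evaluation of (14).* By (13) and Gronwall's inequality, $X(t)$ differs from $X(0)e^{-i\omega(x(0))t}$ by $o(1)$ in probability. The latter is independent of $f$. Now

$$D\Phi[i\eta]\,\bar\eta=i|\eta|^2\partial_X\Phi-i\bar\eta^2\partial_{\bar X}\Phi,$$

with $E|\eta|^2=2$ and $E\bar\eta^2=0$. Moreover,

$$\operatorname{Re}\partial_X\Phi=\partial_x\Big[xg(x)\int_0^r\cos(\omega(x)u)\,du\Big].$$

By (2), averaging over $r$ turns the inner integral into $T(\omega(x))$.

Step 2 makes the laws of $x$ tight. Let $P$ be a subsequential limit, which is also the limit law of $s$. Writing $T$ for $T(\omega(x))$, we obtain

$$\epsilon^{-1}\operatorname{Im}\langle g(x)X\bar\eta\rangle\to2\int(xTg)'\,dP.\tag{15}$$

*Step 4: the stationary equation.* Let $q=bQ/|a|^2$, so that $0\le x-q\le\epsilon^2|v|^2/2$. For compactly supported $g$ on $\mathbb R$ we have $\langle g(q)\dot Q\rangle=0$. By (4) and Step 2, this reads

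$$\epsilon^{-1}\operatorname{Im}\langle g(q)Z\bar\eta\rangle-\langle2g(q)s\omega(s)\rangle\to0.$$

Where $g(q)$ or $g(x)$ is nonzero, $|X|\le C(1+\epsilon|v|)$. Also $|g(q)-g(x)|\le C\min(1,\epsilon^2|v|^2)$. Consequently

$$|g(q)Z-g(x)X|\le C\epsilon|v|,$$

$$|g(q)s\omega(s)-g(x)x\omega(x)|\le C(\epsilon|v|+\epsilon^2|v|^2).$$

Since $\|v\|\to0$, equation (15) gives

$$\int\left[(xTg)'-x\omega g\right]dP=0.$$

On $(0,\infty)$, the function $xTg$ is an arbitrary test function. Thus $P'=-(\omega/T)P$ there, and $P$ has a density proportional to $\rho$. Taking $g(0)\ne0$ excludes an atom at zero. This identifies $P$ uniquely.

Finally, (3) and (15) with $g=1$ give $b\mu\to2\int(xT)'\rho\,dx$. Integration by parts gives (12). ∎

**Corollary.** *For every law of $W$ there are smooth confining radial traps with $\mu<0$. The limit (12) can be made arbitrarily negative.*

**Proof.** The function $T$ is even and continuous, and $T(0)>T(\omega)$ for $\omega\ne0$. Choose $0<\omega_1<\omega_2$ such that $T>0$ on $[-\omega_2,\omega_2]$ and $T_1=T(\omega_1)>T_2=T(\omega_2)$.

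Take $\omega(s)=-\omega_1$ for $s<s_0$ and $\omega(s)=\omega_2$ for $s>s_0$. This is an annular trap. With $\beta=1-e^{-\omega_1s_0/T_1}$, the right side of (12) equals

$$2\,\frac{-s_0(T_1-T_2)+\beta T_1^2/\omega_1+T_2^2/\omega_2}{\beta T_1/\omega_1+T_2/\omega_2}.\tag{16}$$

This tends to $-\infty$ as $s_0\to\infty$. Smoothing the jump monotonically over a short interval changes it arbitrarily little, and Theorem 3 then applies. ∎

For example, Poissonian pulses with $\Delta=1$ have $T=1/(1+\omega^2)$. The choice $\omega_1=1/2$, $\omega_2=2$, $s_0=3$ makes the numerator of the fraction in (16) less than $-1/2$.

## 3. DISCUSSION

Theorem 1 accounts for several features reported by DK. Soft and hard traps behave alike because the limiting moment does not depend on the potential. That moment is non-monotonic in the field, since (6) is positive and vanishes as $b\to0$ and as $b\to\infty$. For the traps they simulated, and for any pulse width, the theorem gives the high-field law

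$$\mu\sim\frac{\Delta}{2\omega_c}.$$

For short pulses, (6) gives $\mu_0\sim b\Delta^3/24$. If the noise variance is scaled as $1/\Delta$ to approach white noise, this vanishes as $\Delta^2$, in agreement with the equilibrium theorem. The diamagnetism that DK found without a trap causes no conflict. There $R^2$ grows indefinitely, and the torque balance (3) acquires the extra term $-b\langle R\dot R\rangle$.

For laboratory forcing, the controlling parameter is $\kappa$. In physical units it is $K\Delta t/(m\Omega_c)$, where $m$ is the mass, $\Delta t$ the pulse width and $\Omega_c$ the cyclotron frequency. It contains neither the friction nor the noise amplitude. In a strong field it measures the angle through which the trap makes a guiding centre drift during one pulse.

When that angle is small, (11) shows that neither anharmonicity nor interactions can reverse the sign. When it is not small, each drift orbit samples the noise at its own frequency and acquires the local temperature $T(\omega(s))$. Orbits on the outer slope of an annular trap circulate paramagnetically, and those on the inner slope circulate diamagnetically. A gentle inner slope has a slower drift and so a higher temperature. In a large enough ring its contribution dominates. If instead $\omega\ge0$ everywhere, (12) is positive.

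## 4. CONCLUDING REMARKS

The paramagnetism observed by DK is a theorem for their equations in wide traps, in strong fields, and without inertia. For laboratory forcing it extends to interacting systems under the explicit condition $\kappa<1/4$. It is not a general consequence of Kubo–Anderson forcing, since every width law admits a diamagnetic trap.

Three questions remain open.

1. Our counterexamples use laboratory forcing. We have not determined the sign for polar forcing with inertia when both the trap width and the field are moderate, which includes part of the range simulated by DK.
2. The best constant in the criterion of Theorem 2 is known only to lie between $1/4$ and $2\pi$.
3. The bound (11) does not reach $b\to0$ at fixed pulse width, so it does not decide whether the moments can order spontaneously, as DK suggested.
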